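\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jj}{\mathrm{j}}

\begin{document}

\title{A Simple Proof of the Capacity Scaling Law for Wireless Networks With Infrastructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shin \emph{et al.} determined the capacity scaling of a network of $n$ randomly placed wireless nodes supported by $m$ wired base stations (BSs) with $l$ antennas each. This paper gives an elementary, self-contained proof of their law, for dense and extended networks and for all values of the parameters. For the upper bound, each receiver beyond a cut is charged according to the power it receives, and the receivers are counted by their distance from the cut. This avoids all spectral estimates and reduces the slack in extended networks from $n^{\epsilon}$ to $(\log n)^2$. The lower bound rests on a variance computation for the matched filter and a load estimate for a random route. The throughputs of hierarchical cooperation and of multi-hop transmission are derived from these two estimates, and no earlier scaling result is assumed.
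\end{abstract}

\section{Introduction}

Gupta and Kumar~\cite{GK} showed that multi-hop (MH) transmission among $n$ random source--destination (S--D) pairs gives a total throughput of about $\sqrt n$. \"Ozg\"ur, L\'ev\^eque, and Tse~\cite{OLT} showed that hierarchical cooperation (HC) gives almost $n$ in a dense network, and almost $n^{2-\alpha/2}$ in an extended network with path-loss exponent $\alpha$. They also proved matching upper bounds. Networks aided by wired base stations (BSs) were studied in~\cite{KT,LLT,ZV}.

Shin \emph{et al.}~\cite{Shin} let both the number of BSs and the number of antennas per BS grow with $n$. They introduced the infrastructure-supported single-hop (ISH) and multi-hop (IMH) protocols, and found that the best of ISH, IMH, MH, and HC attains the optimal scaling exponent. The result was later extended to rate-limited backhaul~\cite{JS}, and related cellular models were treated in~\cite{GERG}.

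The proof in~\cite{Shin} uses heavy tools in both directions. The upper bound splits the receivers into three groups, estimates the norm of a random matrix by the moment method, and displaces the nodes onto lattices. The ISH analysis uses eigenvalue estimates, uplink--downlink duality, and dirty paper coding. The MH and HC rates are quoted from~\cite{GK,OLT}, whose networks have no holes at the BSs. We know of no shorter proof in the literature.

This paper proves the whole law without these tools, by means of three observations.
\begin{itemize}
\item Nodes do not know the current phases, so their powers add at every receiver. The upper bound then reduces to one dyadic sum.
\item A matched filter over $M$ antennas multiplies the signal-to-noise ratio by $M$. This gives ISH. It also gives a single transmission round, defined on overlapping discs, that supplies every level of HC and every link of MH and IMH. The round needs no clusters and is unaffected by the holes.
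\item One random route of four segments avoids the BSs and balances the load for both MH and IMH.
\end{itemize}

Several ingredients are known. The cut and the four protocol types are those of~\cite{Shin}. The per-receiver bound of Lemma~\ref{LEM:cut} appears for networks without BSs in Rodolakis~\cite{Rod}; see also~\cite{JVK}. Separating near from far receivers is due to~\cite{OLT,OJTL}. Matched filtering and conjugate beamforming were used for hierarchical relaying by Niesen, Gupta, and Shah~\cite{NGS} and for large BS arrays by Marzetta~\cite{Mar}. Recursion on all-to-all traffic is due to \"Ozg\"ur and L\'ev\^eque~\cite{OL} and Xie~\cite{Xie}, bursty operation to~\cite{OLT}, and two-hop load balancing to Valiant and Brebner~\cite{VB}. Our contribution is the form of the round and of the route, the argument of Appendix~\ref{APP:log}, and the resulting short proof.

Section~\ref{SEC:system} fixes the model and Section~\ref{SEC:result} states the results. The protocols are defined in Section~\ref{SEC:routing} and analyzed in Section~\ref{SEC:scaling}. Section~\ref{SEC:upper} proves the upper bounds, and Section~\ref{SEC:conclusion} concludes. Appendix~\ref{APP:geom} checks routine facts about the random layout. Appendix~\ref{APP:log} removes a logarithmic factor and is not needed for the exponent.

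Logarithms are binary, $w=\log n$, and $r_{uv}$ is the distance between $u$ and $v$. An event holds with high probability (whp) if its probability tends to one as $n\to\infty$. The positive constants $c$, $C$ and those in the order notation do not depend on $n$.

\section{System and Channel Models} \label{SEC:system}

We use the model of~\cite{Shin}. In an \emph{extended network}, a square of area $n$ is divided into $m$ square cells of side
\[
L=\sqrt{n/m}.
\]
The BS of a cell occupies an open disc of radius $\epsilon_0L$ at its center, where $0<\epsilon_0\le 1/4$ is a constant. Let $\D$ be the rest of the square. The $n$ nodes are independent and uniform in $\D$. Each is the source of one message and the destination of another, and the pairing is independent of the positions.

Each BS has $l$ antennas. Ignoring rounding,
\[
m=n^{\beta},\qquad l=n^{\gamma},\qquad \beta,\gamma\in[0,1),\qquad \beta+\gamma\le1.
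\]
Thus $L$ is a positive power of $n$, and $l\le L^2$. Of the $l$ antennas,
\[
l_0=\min\{l,L\}
\]
are equally spaced on the boundary of the disc. Any others are spread uniformly inside it, either on a square grid or independently at random. The BSs have no traffic of their own. They are joined by wires of unlimited capacity and do not interfere with one another's reception.

A \emph{terminal} is a node or an antenna. Terminal $k$ receives
\[
y_k=\sum_{i\ne k}h_{ki}x_i+\zeta_k,\qquad h_{ki}=r_{ki}^{-\alpha/2}e^{\jj\theta_{ki}},
\]
where $\alpha>2$ and the noise $\zeta_k$ is white complex Gaussian, normalized to unit variance. The phases are uniform and independent across links and time. The time-averaged power is at most $P$ for a node and $L^2P$ for a BS.

A BS knows its current downlink phases, whereas a transmitting node does not know the current phases. A decoder knows the phases of the observations it processes. This includes observations forwarded to it, as the use of HC in~\cite{Shin} also requires. Our upper bounds hold even if every terminal knows all past phases.

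A \emph{dense network} is the same layout shrunk to unit area. Equivalently, it is the extended network with $P$ replaced by $Pn^{\alpha/2}$, and we treat it that way.

The throughput $T_n$ is the supremum of $n\rho$ over the rates $\rho$ at which all S--D pairs can communicate reliably. Its exponent $e(\alpha,\beta,\gamma)$ is the limit in probability of $\log T_n/\log n$.

\section{Main Results} \label{SEC:result}

The law of~\cite{Shin} says that $e(\alpha,\beta,\gamma)=1$ in dense networks, and that in extended networks
\begin{equation} \label{EQ:law}
e(\alpha,\beta,\gamma)=\max\left\{1+\gamma-\frac{(1-\beta)\alpha}{2},\ \min\left\{\beta+\gamma,\frac{1+\beta}{2}\right\},\ \frac12,\ 2-\frac{\alpha}{2}\right\}.
\end{equation}
It follows from the four theorems below. They are Theorems 1--4 of~\cite{Shin}, the last in a sharper form.

\subsection{Achievable Throughput Scaling}

\begin{theorem} \label{THM:denselow}
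For every $\epsilon>0$, a dense network has $T_n=\Omega(n^{1-\epsilon})$ whp.
\end{theorem}

\begin{theorem} \label{THM:exlow}
For every $\epsilon>0$, an extended network has whp
\begin{equation} \label{EQ:lower}
T_n=\Omega\left(\max\left\{ml\left(\frac mn\right)^{\alpha/2-1},\ m\min\left\{l,\left(\frac nm\right)^{1/2-\epsilon}\right\},\ n^{1/2-\epsilon},\ n^{2-\alpha/2-\epsilon}\right\}\right).
\end{equation}
\end{theorem}

\subsection{Cut-Set Upper Bound}

\begin{theorem} \label{THM:denseup}
A dense network has $T_n=O(n\log n)$ whp.
\end{theorem}

\begin{theorem} \label{THM:exup}
An extended network has whp
\begin{equation} \label{EQ:upper}
T_n=O\left((\log n)^2\max\left\{ml\left(\frac mn\right)^{\alpha/2-1},\ m\min\left\{l,\sqrt{\frac nm}\right\},\ \sqrt n,\ n^{2-\alpha/2}\right\}\right).
\end{equation}
\end{theorem}

\begin{remark}
The four terms in (\ref{EQ:upper}) are $mlL^{2-\alpha}$, $ml_0$, $\sqrt n$, and $n^{2-\alpha/2}$. Their exponents are the four entries of (\ref{EQ:law}), and they correspond to ISH, IMH, MH, and HC, in that order.
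\end{remark}

\section{Routing Protocols} \label{SEC:routing}

We begin with the properties of the layout that will be used. The \emph{depth} of an antenna is its distance from the boundary of its BS. An antenna is \emph{inner} if its depth is at least $\epsilon_0L/2$.

\begin{lemma} \label{LEM:geom}
The following statements hold whp.
\begin{enumerate}
\item[(a)] Every disc of radius $s\ge w/2$ contains $O(s^2)$ nodes. It contains $\Omega(s^2)$ nodes if its center is in $\D$ and $s\le2\sqrt n$.
\item[(b)] Every node is at distance at least $1/n$ from all other terminals.
\item[(c)] For $d\ge w$, each BS has $O(l_0+ld/L)$ antennas of depth at most $d$. If $l\ge2L$, it has $\Theta(l)$ inner antennas.
\item[(d)] At least $n/5$ pairs have their source in the left half of the square and their destination in the right half.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{APP:geom}, and from now on we assume (a)--(d). Summing (a) over dyadic annuli gives, for every point $z$ and every $d\ge w$,
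\begin{equation} \label{EQ:tail}
\sum_{\text{nodes }i:\ r_{zi}\ge d}r_{zi}^{-\alpha}=O(d^{2-\alpha}).
\end{equation}

\subsection{Two Building Blocks}

\subsubsection{Rounds}
Let $s\ge1$ and $0\le t\le s$. Let $U$ be a set of terminals with $O(s^2)$ members in every disc of radius $s$. The \emph{array} $A_v$ of $v\in U$ consists of the members of $U$ within distance $t/2$ of $v$. In particular, $A_v=\{v\}$ when $t=0$.

Color $U$ greedily with $O(s^2)$ colors so that terminals of the same color are more than $4s$ apart. An \emph{$(s,t)$-round} has one time slot per color. In the slot of $v$, the array $A_v$ listens, and every $u\in U$ with $t<r_{uv}\le s$ sends its message for $v$ with power $r_{uv}^{\alpha}/s^2$. Two antennas use the wires instead. Within a slot, no terminal sends to two destinations, and none both sends and listens.

\subsubsection{Routes}
For $u\in\D$, let $Q_u$ be the square of side $L/4$ in the corner of $u$'s cell that is nearest to $u$. The \emph{route} from $u$ to $v$ is defined by independent uniform points $p\in Q_u$ and $q\in Q_v$. It goes straight from $u$ to $p$, horizontally and then vertically to $q$, and straight to $v$.

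The route stays in $\D$. The two middle segments keep a distance of at least $L/4$ from all cell centers. On the segment from $u$ to $p$, measure coordinates from the cell center. Either both grow in absolute value, or one of them stays at least $L/4$ in absolute value. The last segment is symmetric.

To relay along a route, mark points on it at most $w$ apart, replace each intermediate mark by a node within distance $w$, and erase loops. Every hop has length at most $3w$. The hops are served by a $(3w,0)$-round on the nodes and the boundary antennas. This set qualifies because boundary antennas are $\Omega(1)$ apart. A message is split among the finitely many possible relay paths in proportion to their probabilities.

\subsection{Protocols With Infrastructure Support}

Both protocols bring a message to the BS of its source (access routing), send it by wire, and deliver it from the BS of its destination (exit routing).

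\subsubsection{ISH protocol}
Only inner antennas are used, and access and exit routing each take half of the time. For access, all nodes transmit at once with power $P$. For exit, each inner antenna $a$ sends
\begin{equation} \label{EQ:beam}
x_a=\sum_{i\text{ in the cell of }a}e^{-\jj\theta_{ia}}\xi_i,
\end{equation}
where the code symbol $\xi_i$ for node $i$ has power $c/l$. A cell has $O(L^2)$ nodes, so a small constant $c$ meets the power constraint.

\subsubsection{IMH protocol}
Each source splits its message equally among routes to the $l_0$ boundary antennas of its cell. Exit routing is the reverse.

\subsection{Protocols Without Infrastructure Support}

\subsubsection{MH protocol}
Each message follows the route from its source to its destination.

\subsubsection{HC protocol}
In the \emph{exchange at scale $s$}, every node delivers a separate message to every node within distance $s$. At the smallest scale, this is done by an $(s,0)$-round on the nodes. A larger scale $s$ is reduced to a smaller scale $t$ in two steps:
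\begin{itemize}
\item Run an $(s,t)$-round on the nodes.
\item Run an exchange at scale $t$. In it, each $a\in A_v$ sends $v$ a quantized version of what it heard in the slot of $v$, and each node within distance $t$ of $v$ sends its own message for $v$.
\end{itemize}
The exchange at scale $\sqrt{2n}$ connects all pairs of nodes. HC uses it twice: each source splits its message into $n$ equal parts and relays the $i$th part through node $i$.

\section{Achievable Throughput} \label{SEC:scaling}

All codebooks are i.i.d.\ Gaussian and mutually independent, and each decoder treats the other signals as noise. The block length tends to infinity with $n$ fixed. The error probability, averaged over the codebooks, does not depend on the values of the messages, so stages can be concatenated.

We use one standard fact~\cite{Med,HH}. Suppose a memoryless channel with complex Gaussian input $x$ has output $bx+\nu$, where $b$ is a constant and $\nu$ is uncorrelated with $x$. Then every rate below
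\begin{equation} \label{EQ:snr}
\log\left(1+E|bx|^2/E|\nu|^2\right)
\end{equation}
is achievable.

\begin{lemma} \label{LEM:mf}
Let the transmitted symbols be Gaussian and independent of each other and of the phases. Let $A$ be a set of silent terminals. Suppose each of them receives total power $O(1)$, of which at least $g$ comes from a given transmitter $u$. Then $u$ can be decoded from the outputs of $A$ at rate $\Omega(\min\{1,|A|g\})$. This remains true after each output is quantized to $O(1)$ bits per channel use, in a way that does not depend on $u$.
\end{lemma}

\begin{IEEEproof}
The decoder forms
\[
\sum_{a\in A}e^{-\jj\theta_{au}}y_a=\Big(\sum_{a\in A}r_{au}^{-\alpha/2}\Big)x_u+\nu,\qquad
\nu=\sum_{a\in A}e^{-\jj\theta_{au}}\Big(\zeta_a+\sum_{i\ne u}h_{ai}x_i\Big).
\]
The first term has power at least $|A|^2g$. Each summand of $\nu$ contains its own noise $\zeta_a$ or its own phase $\theta_{ai}$, so the summands are uncorrelated with each other and with $x_u$. Hence $E|\nu|^2=O(|A|)$, and (\ref{EQ:snr}) gives the rate.

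To quantize, round the real and imaginary parts of $y_a$ at random to adjacent integers, preserving the mean. Given all inputs, phases, and noises, the rounding errors are independent and have mean zero. They add at most $|A|/2$ to $E|\nu|^2$ and leave $\nu$ uncorrelated with $x_u$. The rounded values are i.i.d.\ in time with bounded second moment. By the law of large numbers, writing them in unary takes $O(1)$ bits per channel use.
\end{IEEEproof}

\subsection{The ISH Protocol}

\begin{lemma} \label{LEM:ISH}
If $l\ge2L$, then ISH achieves $T_n=\Omega(mlL^{2-\alpha})$ in an extended network.
\end{lemma}

\begin{IEEEproof}
Since $n=mL^2$, each node needs the rate $\Omega(lL^{-\alpha})$. Note that $lL^{-\alpha}\le1$. Let $A$ be the set of $\Theta(l)$ inner antennas of a BS.

For access, each antenna of $A$ is at distance $\Omega(L)$ from all nodes, so by (\ref{EQ:tail}) it receives total power $O(1)$. It receives at least $PL^{-\alpha}$ from each node of its cell. Lemma~\ref{LEM:mf} gives the rate.

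For exit, (\ref{EQ:beam}) shows that a node $i$ of the cell receives $(\sum_{a\in A}r_{ia}^{-\alpha/2})\xi_i+\nu$. The first term has power $\Omega(lL^{-\alpha})$. The remainder $\nu$ consists of the noise and the terms $h_{ia}e^{-\jj\theta_{i'a}}\xi_{i'}$ with $i'\ne i$. These are uncorrelated with each other and with $\xi_i$, so their powers add. The $j$th ring of cells around $i$, with its own cell counted as the first, has $O(j)$ BSs. Each has power at most $L^2P$, sent from distance $\Omega(jL)$. Thus
\[
E|\nu|^2\le1+C\sum_{j\ge1}jL^2(jL)^{-\alpha}=O(1),
\]
and (\ref{EQ:snr}) gives the rate.
\end{IEEEproof}

\subsection{Rounds and the HC Protocol}

\begin{lemma} \label{LEM:round}
In the slot of $v$ in an $(s,t)$-round, each terminal of $A_v$ receives total power $O(1)$, and power $\Omega(s^{-2})$ from each sender for $v$. An $(s,0)$-round takes $O(s^4)$ channel uses per bit. Under the power constraint of an extended network, it supports all links of length at most $s$ in $U$ simultaneously, each at rate $\Omega(s^{-\alpha-2})$.
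\end{lemma}

\begin{IEEEproof}
Let $a\in A_v$ and let $u$ be a sender for $v$. Since $r_{av}\le r_{uv}/2$, the distances $r_{au}$ and $r_{uv}$ agree within a factor of two. So $a$ receives $\Theta(s^{-2})$ from $u$, and $O(1)$ from all $O(s^2)$ senders for $v$.

The senders for another $v'$ of the same color have total power $O(s^{\alpha})$. Their distance from $a$ is at least $r_{vv'}-3s/2\ge r_{vv'}/2$. The terminals $v'$ are $4s$ apart, so together they contribute $O(\sum_{j\ge1}js^{\alpha}(js)^{-\alpha})=O(1)$.

For $t=0$, Lemma~\ref{LEM:mf} gives each link the rate $\Omega(s^{-2})$ in one of $O(s^2)$ slots. No terminal uses power above $s^{\alpha-2}$. Running the round for a fraction $\min\{1,Ps^{2-\alpha}\}$ of the time therefore keeps the average power of every terminal at most $P$.
\end{IEEEproof}

\begin{lemma} \label{LEM:HC}
For every fixed integer $J\ge1$, HC achieves $T_n=\Omega(n^{1-1/J})$ in a dense network and $T_n=\Omega(n^{2-\alpha/2-1/J})$ in an extended network.
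\end{lemma}

\begin{IEEEproof}
Let $\tau(s)$ be the number of channel uses per bit needed for the exchange at scale $s$, when nodes may use power $s^{\alpha-2}$. Lemma~\ref{LEM:round} gives $\tau(s)=O(s^4)$ for $s\ge w$.

Let $w\le t\le s\le\sqrt{2n}$. Then $|A_v|=\Omega(t^2)$. By Lemmas~\ref{LEM:mf} and~\ref{LEM:round}, $v$ can decode each of its senders at rate $\Omega(t^2/s^2)$ from the quantized outputs of $A_v$. So one bit takes $O(s^2/t^2)$ channel uses in each of the $O(s^2)$ slots. It leaves $O(s^2/t^2)$ bits per pair for the exchange at scale $t$. Hence $\tau(s)\le C(s/t)^2(s^2+\tau(t))$, that is,
\[
\frac{\tau(s)}{s^2}\le C\left(\frac{s^2}{t^2}+\frac{\tau(t)}{t^2}\right).
\]
Use the scales $K,K^2,\dots,K^J$ with $K=(2n)^{1/(2J)}$. The ratio $\tau(s)/s^2$ is $O(K^2)$ at the first scale, and so at all $J$ scales. Therefore $\tau(\sqrt{2n})=O(n^{1+1/J})$.

Two exchanges of one bit per pair deliver $n$ bits from each of the $n$ sources. This is a throughput of $\Omega(n^{1-1/J})$ at power at most $(2n)^{\alpha/2-1}$. A dense network can supply this power all the time. An extended network can supply it for a fraction $\Theta(n^{1-\alpha/2})$ of the time.
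\end{IEEEproof}

Lemma~\ref{LEM:HC} proves Theorem~\ref{THM:denselow}.

\subsection{The MH and IMH Protocols}

\begin{lemma} \label{LEM:route}
In an extended network, consider messages among nodes and boundary antennas, each between terminals at most $\kappa L$ apart, where $\kappa\ge1$. Let $\lambda_u$ be the total rate that starts or ends at $u$, and let
\[
\Lambda=\sup_z\sum_{u:\ r_{uz}\le2L}\frac{\lambda_u}{w+r_{uz}}.
\]
The routes support this traffic if $\kappa\Lambda\le cw^{-\alpha-3}$ for a small enough constant $c$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{LEM:round}, every link has rate $\Omega(w^{-\alpha-2})$. A link leaving $z$ is used only by routes that pass within $w$ of $z$. It therefore suffices to show that these routes have expected total rate $O(\kappa w\Lambda)$.

For the end segments, we claim that for every $d>0$,
\begin{equation} \label{EQ:sector}
\Pr\{\text{the segment from $u$ to $p$ passes within $d$ of $z$}\}=O\left(\frac{d}{d+r_{uz}}\right).
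\end{equation}
This is trivial if $r_{uz}\le2d$. Otherwise $p$ must lie in a sector at $u$ of radius $L$ and angle $O(d/r_{uz})$, while $p$ is uniform on an area of $L^2/16$. An end segment is shorter than $L$, so only terminals within $2L$ of $z$ matter. With $d=w$, the end segments contribute $O(w\Lambda)$.

A horizontal middle segment has length $O(\kappa L)$, and its height is uniform on an interval of length $L/4$ in the source's cell. It can pass within $w$ of $z$ only if the source is in one of $O(\kappa)$ cells, and then it does so with probability $O(w/L)$. Taking $z$ to be a cell center in the definition of $\Lambda$ shows that $\sum\lambda_u=O(L\Lambda)$ over any one cell. So these segments contribute $O(\kappa w\Lambda)$. The vertical segments are treated in the same way, with destinations in place of sources.
\end{IEEEproof}

\begin{lemma} \label{LEM:MH}
In an extended network, MH achieves $T_n=\Omega(\sqrt n\,w^{-\alpha-3})$ and IMH achieves $T_n=\Omega(ml_0w^{-\alpha-4})$.
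\end{lemma}

\begin{IEEEproof}
In both protocols, each node has $\lambda_u=2\rho$. By Lemma~\ref{LEM:geom}(a) and a dyadic sum, the nodes contribute $O(\rho L)$ to $\Lambda$. For MH, take $\kappa=\sqrt{2m}$. Then $\kappa\Lambda=O(\rho\sqrt n)$, and Lemma~\ref{LEM:route} allows $\rho=\Omega(n^{-1/2}w^{-\alpha-3})$.

For IMH, take $\kappa=1$. Each boundary antenna has $\lambda_a=O(\rho L^2/l_0)$. Put $\sigma=L/l_0\ge1$. Only $O(1)$ BSs come within $2L$ of a point $z$. For $j\ge2$, the $j$th nearest boundary antenna of each of them is at distance $\Omega(j\sigma)$ from $z$. Hence, for $d\ge1$,
\begin{equation} \label{EQ:ant}
\sum_{\text{boundary antennas }a:\ r_{az}\le2L}\frac1{d+r_{az}}=O\left(\frac1d+\frac w\sigma\right).
\end{equation}
Taking $d=w$ gives $\Lambda=O(\rho L^2w/l_0)$. So Lemma~\ref{LEM:route} allows $\rho=\Omega(l_0L^{-2}w^{-\alpha-4})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{THM:exlow}]
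MH and HC give the third and fourth terms of (\ref{EQ:lower}). ISH gives the first term if $l\ge2L$. If $l<2L$, that term is at most $2ml_0L^{2-\alpha}$, which IMH exceeds.

IMH gives the second term up to the factor $w^{\alpha+4}$, which already proves the lower bound in (\ref{EQ:law}). If $\beta+2\gamma\ge1$, then $l_0=L$ and the factor is absorbed by $\epsilon$. If $\beta=0$, the second term is at most the third. In the remaining case, Appendix~\ref{APP:log} shows that $T_n=\Omega(ml)$.
\end{IEEEproof}

\section{Cut-Set Upper Bound} \label{SEC:upper}

Let $S$ be the set of nodes in the left half of the square. Let $\K$ consist of all other nodes and all antennas of all BSs.

\begin{lemma} \label{LEM:cut}
The throughput satisfies
\begin{equation} \label{EQ:cut}
T_n\le5\sum_{k\in\K}\log\Big(1+P\sum_{i\in S}r_{ki}^{-\alpha}\Big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Consider a reliable code of length $N$ and rate $\rho$ per pair. Let $W$ collect the messages from $S$ to $\K$. Let $V$ collect the other messages, all phases, and any randomness used by the code. For $k\in\K$ and time $t$, put
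\[
\tilde y_k[t]=\sum_{i\in S}h_{ki}[t]x_i[t]+\zeta_k[t].
\]
By induction on $t$, the pair $(V,\tilde y)$ determines everything that $\K$ sends and receives, and hence its estimate of $W$. Lemma~\ref{LEM:geom}(d) and Fano's inequality give
\[
N\left(\frac{n\rho}5-o(1)\right)\le I(W;\tilde y\mid V)\le\sum_{t=1}^N\sum_{k\in\K}\big(\mathsf h(\tilde y_k[t])-\mathsf h(\zeta_k[t])\big),
\]
where $\mathsf h$ is differential entropy. The second step is the chain rule: given the past and the current inputs, only the fresh noise is unknown.

The phases $\theta_{ki}[t]$ are independent of the inputs $(x_i[t])_{i\in S}$. However these inputs are correlated, the cross terms therefore vanish, and
\[
E|\tilde y_k[t]|^2=1+\sum_{i\in S}r_{ki}^{-\alpha}E|x_i[t]|^2 .
\]
The Gaussian law maximizes entropy, so each entropy difference is at most the logarithm of this quantity. Concavity in $t$ and the power constraint give (\ref{EQ:cut}).
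\end{IEEEproof}

\subsection{Dense Networks}

By Lemma~\ref{LEM:geom}(b), every term of (\ref{EQ:cut}) is $O(w)$, even with $Pn^{\alpha/2}$ in place of $P$. There are at most $n+ml\le2n$ terms. This proves Theorem~\ref{THM:denseup}.

\subsection{Extended Networks}

For $k\in\K$, let $d_k$ be its distance from the center line if it is a node, and its depth if it is an antenna. All of $S$ is at distance at least $d_k$ from $k$. The $k$th term of (\ref{EQ:cut}) is always $O(w)$, and by (\ref{EQ:tail}) it is $O(d_k^{2-\alpha})$ when $d_k\ge w$.

Consider a family of receivers with all $d_k\le D$, of which $O(\mu_0+\mu_1d)$ have $d_k\le d$ for each $d\ge w$. Split it into the range $d_k<w$ and $O(w)$ dyadic ranges. For $1\le d\le D$ we have $d^{2-\alpha}\le1$ and $d^{3-\alpha}\le1+D^{3-\alpha}$. So the family contributes at most a constant times
\[
w(\mu_0+\mu_1w)+\sum_{\substack{d=w,2w,4w,\dots\\ d\le D}}(\mu_0+\mu_1d)\,d^{2-\alpha}
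=O\big(w^2(\mu_0+\mu_1+\mu_1D^{3-\alpha})\big).
\]
By Lemma~\ref{LEM:geom}(a), the nodes of $\K$ form such a family with $(\mu_0,\mu_1,D)=(0,\sqrt n,\sqrt n)$. By Lemma~\ref{LEM:geom}(c), the antennas form one with $(\mu_0,\mu_1,D)=(ml_0,ml/L,L)$. Since $l/L\le l_0$, we obtain
\[
T_n=O\big(w^2(\sqrt n+n^{2-\alpha/2}+ml_0+mlL^{2-\alpha})\big).
\]
This proves Theorem~\ref{THM:exup}, and with it the law (\ref{EQ:law}).

\begin{remark}
The argument in the arXiv version of~\cite{Shin} relies on a polylogarithmic bound for the norm of a column-normalized channel matrix (Lemma~8 there). That bound fails when $\beta>0$ and $(1-\beta)/2<\gamma<1-\beta$. Take an inner antenna at distance $\Theta(\sqrt n)$ to the left of the center line. Each of the $\Theta(L^2)$ nodes in the corner squares of its cell has total power gain $O(lL^{-\alpha}+n^{1-\alpha/2})$ to $\K$. The normalized row of this antenna thus has squared norm $\Omega(\min\{n/(ml),m^{\alpha/2-1}\})$, a positive power of $n$. The theorem itself is unaffected, since the proof above uses no such bound.
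\end{remark}

\section{Conclusion} \label{SEC:conclusion}

The capacity scaling law of~\cite{Shin} has been derived from second moments and plane geometry. Random phases make powers add. At the cut, this limits what each receiver can learn. In the protocols, it keeps the interference incoherent while a matched filter adds the wanted signal coherently. The four terms of the law come from the near and far nodes and the shallow and deep antennas in the single sum (\ref{EQ:cut}).

\appendices

\section{Proof of Lemma~\ref{LEM:geom}} \label{APP:geom}

(a) A disc of radius $s\le2\sqrt n$ centered in $\D$ meets $\D$ in area $\Theta(s^2)$. For $s\le L$, it contains a square of side $s/8$ in $\D$ with a vertex at its center. To find this square, move away from the BS in each coordinate, unless the cell border is within $L/8$, in which case move toward it. For $s>L$, the disc contains $\Omega(s^2/L^2)$ corner squares $Q_u$.

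By the Chernoff bound, such a disc with $s=\Omega(w)$ contains $\Theta(s^2)$ nodes except with probability $e^{-\Omega(w^2)}$. Take a union bound over integer radii and over centers in a maximal $1$-separated subset of $\D$. The bounds for all other discs follow by inclusion.

(b) There are at most $2n^2$ pairs, and each is closer than $1/n$ with probability $O(n^{-3})$.

(c) The claim is trivial if $l\le L$, so let $l_0=L$. The points of depth at most $d$ form a fraction $O(d/L)$ of the disc, and those of depth at least $\epsilon_0L/2$ form a quarter of it. For a grid, both counts are proportional to area up to an error $O(\sqrt l)=O(L)$, and this error is $o(l)$. For random positions, the Chernoff bound gives each estimate except with probability $e^{-\Omega(L)}$. Take a union bound over the BSs and over integers $d\le L$.

(d) Each pair crosses from left to right with probability $1/4$ and shares a node with at most two other pairs. The number of crossing pairs has variance $O(n)$, and Chebyshev's inequality applies.

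\section{Removing the Logarithmic Factor From IMH} \label{APP:log}

Let $\beta>0$ and $\beta+2\gamma<1$. We show that $T_n=\Omega(ml)$ whp. Logarithmic losses of this kind are usually removed by percolation~\cite{FDTT}. Here a union bound suffices, because the routes fan out from each antenna and only the hops near it have to be short.

All antennas now lie on the boundary, and $\sigma=L/l$ is a positive power of $n$. Put $\Delta=\lfloor\sqrt\sigma\rfloor$ and $\delta=1/(\alpha+4)$.

\emph{Good antennas.} Fix a maximal $1$-separated subset $Z$ of $\D$ and a large constant $B$. Call an antenna $a$ \emph{bad} if, for some $z\in Z$ with $r_{az}\le\Delta+1$, the disc of radius $B(1+r_{az})^{\delta}$ around $z$ contains no node. Otherwise call it \emph{good}.

Since $\Delta=o(\sigma)$, discs that belong to different antennas are disjoint. A subset of $\D$ of area $x$ contains no node with probability at most $e^{-x}$. Use the area bound of Appendix~\ref{APP:geom} and sum over the choices of $z$. This shows that any $j$ given antennas are all bad with probability at most $\eta^j$, where
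\[
\eta=\sum_{i\ge0}C(1+i)\exp\big(-cB^2(1+i)^{2\delta}\big)\le\frac1{16}
\]
for large $B$.

For each cell, consider the BSs within distance $wL$ of its own. As $\beta>0$, they have $M=\Theta(w^2l)$ antennas. At least half of these are bad with probability at most $2^M16^{-M/2}=2^{-M}$. So whp every cell has $\Omega(w^2l)$ good antennas in this range.

Run IMH with these good antennas in place of the cell's own, at rate $\rho=c_0l/L^2$ for a small constant $c_0$. Then $\kappa=O(w)$. Each antenna serves $O(w^2L^2)$ nodes and so has $\lambda_a=O(c_0)$. The end segment at an antenna has length $\Omega(L)$. Cut it at distance $\Delta$ from the antenna. This splits each route into a near part and a far part, and each kind gets half of the time.

\emph{Far parts.} Repeat the load count of Lemma~\ref{LEM:route} at a point $z$. What remains of the end segment at $a$ can pass within $w$ of $z$ only if $r_{az}\ge\Delta-w$. By (\ref{EQ:sector}), and (\ref{EQ:ant}) with $d=\Delta$, these segments contribute $O(w/\Delta+w^2/\sigma)$. The end segments at nodes contribute $O(w\rho L)=O(w/\sigma)$. Each cell has $\sum\lambda_u=O(l)$, so the middle segments contribute $O(\kappa lw/L)=O(w^2/\sigma)$. The total is $o(w^{-\alpha-2})$, which the usual links support.

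\emph{Near parts.} Let $U$ consist of the antennas and a maximal $1$-separated set of nodes. It has $O(s^2)$ members in every disc of radius $s\ge1$. For $i=0,1,\dots$, give a fraction $2^{-i-2}$ of the time to the $(2^i,0)$-round on $U$. By Lemma~\ref{LEM:round}, all links of $U$ then operate at once, and a link of length $d$ has rate $\Omega((1+d)^{-\alpha-3})$.

Mark the near part of a route at distances $j=1,\dots,\Delta$ from its antenna $a$. Replace each mark by the nearest node of $U$, and erase loops. The node for the last mark is within $w/2+1$ of it, so it can also serve as the end relay of the far part.

Since $a$ is good, the $j$th relay $u$ is within $O(j^{\delta})$ of its mark. Putting $r=1+r_{au}$, we get $j=O(r)$. Hence a link used at $u$ has length $O(r^{\delta})$, and it is used only if the end segment passes within $O(r^{\delta})$ of $u$. By (\ref{EQ:sector}), its load is $O(c_0r^{\delta-1})$, and no other antenna uses it. Its rate is
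\[
\Omega\big(r^{-\delta(\alpha+3)}\big)=\Omega\big(r^{\delta-1}\big).
\]
A small enough $c_0$ therefore makes every link feasible, and $T_n\ge n\rho=c_0ml$.

\end{document}
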